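\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ord}{\operatorname{ord}_2}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Complete symmetry breaking]{Complete symmetry breaking for the Neumann problem on a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of a gradient Neumann system on the three-dimensional ball which bifurcate from an orbit of constant solutions. The nonlinearity is assumed to be cubic to leading order in the critical direction, as in the Allen--Cahn equation. We prove that every finite symmetry type allowed by the group action is the exact symmetry type of solutions bifurcating at each simple level of sufficiently large angular degree $l$. In particular, solutions with no symmetry bifurcate directly from the constants. For each symmetry type the number of bifurcating orbits grows faster than any power of $l$, and the total number is at least $2^{l^c}$ for some $c>0$.
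\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the symmetries and the number of the solutions which bifurcate from constants in the system
\begin{equation}\label{eq:main}
\left\{
\begin{array}{rcll}
-\Delta u&=&\lambda\nabla F(u)&\text{in } B^3,\\
\frac{\partial u}{\partial\nu}&=&0&\text{on } S^2.
\end{array}\right.
\end{equation}
Here $B^3$ is the unit ball of $\bR^3$, and $F\colon\bR^m\to\bR$ is invariant under a compact Lie group $\Gamma$. The model case is the Allen--Cahn equation $-\Delta u=\lambda(u-u^3)$.

A critical orbit of $F$ gives an orbit of constant solutions for each $\lambda$. Go{\l}\k{e}biewska, Kluczenko and Stefaniak \cite{GKS} found conditions, on balls of any dimension, under which a continuum bifurcates from this orbit and the nearby solutions are not radial. Their method goes back in part to Smoller and Wasserman \cite{SW} and was developed further in \cite{GKS2,GRS,St}. These results show that symmetry is broken. They leave open how much symmetry is lost and how many solutions appear.

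Both questions are classical in bifurcation theory with spherical symmetry, where the kernel of the linearisation is the space $\cH_l$ of spherical harmonics of degree $l$. Following Busse \cite{Bu}, Ihrig and Golubitsky \cite{IG} determined the isotropy groups of $\cH_l$ and obtained branches for those with a one-dimensional fixed-point space. In variational problems every maximal isotropy group occurs. Field and Richardson \cite{FR} showed, for reflection groups, that non-maximal isotropy groups can occur as well. For $O(3)$ such branches were found for particular degrees or in fixed-point spaces of low dimension, see Chossat, Lauterbach and Melbourne \cite{CLM} and Matthews \cite{Ma}. The equivariant degree applies for every $l$, but it bounds the isotropy group of a solution only from below. It therefore identifies this group when the group is maximal, as in the recent work of Crane and Ghanem \cite{CG} on $B^3$. Solutions with no symmetry are known in other settings: in the whole plane \cite{AMPW} and, by a computer-assisted proof, for weighted equations on the disc \cite{AK}. As far as we know, it was open whether such solutions bifurcate from the constants in \eqref{eq:main}, and whether the number of bifurcating orbits can grow faster than a power of $l$.

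We answer these questions when the nonlinearity is cubic to leading order in the critical direction. For the Allen--Cahn equation our results are as follows.
\begin{enumerate}
\item Let $K$ be \emph{any} finite subgroup of $O(3)$ and let $\nu>0$. Let $l$ be sufficiently large, even if $-\Id\in K$ and odd otherwise. Then from every Neumann eigenvalue of degree $l$ there bifurcate at least $l^{\nu}$ pairwise non-congruent branches of solutions whose symmetry group is \emph{exactly} $K$.
\item From every Neumann eigenvalue of sufficiently large degree $l$ there bifurcate at least $2^{l^c}$ pairwise non-congruent branches, where $c>0$ is an absolute constant.
\end{enumerate}
The parity condition in (1) is necessary. The general statements, for systems and for critical orbits with arbitrary isotropy, are Theorems \ref{th:count} and \ref{th:symm}. They describe the solutions near the bifurcation point. We do not treat balls of other dimensions, or nonlinearities with a dominant quadratic term.

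The proofs rest on a construction of critical points of the $L^4$ norm on the unit sphere of $\cH_l$. We superpose many harmonics, called beams, each concentrated near a great circle. The beams interact through a Riesz energy of their poles, and we reduce the problem to minimising this energy. A reduction of this kind is familiar from the theory of multi-spike solutions, see Gui and Wei \cite{GW}. Superpositions of Gaussian beams have been used in linear problems, see \cite{SZ,Han}.

Two further ideas give control of the symmetry. First, the transverse profile of a beam can be any Hermite function. Hermite functions are stationary states of the resonant system studied in \cite{HT,Fe}, and we prove by a $2$-adic argument that all of them are non-degenerate. This provides arbitrarily many distinguishable types of beams. Second, an unwanted symmetry would force the poles of many distinguishable beams onto one great circle. This costs a logarithmic factor in the Riesz energy, which is impossible near the minimum.

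Section 2 fixes the setting and contains the analysis of a single beam. In Section 3 we glue beams together and prove the two theorems. Section 4 gives examples. The facts about Legendre and Hermite functions that we need are proved in Section 5.

\subsection{Notation}
For a group $G$ acting on a set, $G(u)$ is the orbit and $G_u$ is the isotropy group of $u$. The letters $c,C$ denote positive absolute constants, which may change from line to line; a subscript indicates dependence on a parameter. We write $x\asymp y$ if $cy\le x\le Cy$.

The degree $l$ is always large, and $D=l^{\delta}$, where $\delta>0$ is a small absolute constant. We write
\[
x=O^*(y)\quad\text{if}\quad |x|\le D^{C}y
\]
for all large $l$, with $C$ independent of $\delta$. For vectors and operators this refers to the norm. Only finitely many such estimates are used. We fix $\delta$ so small that every quantity $O^*(l^{-a})$, $a>0$, which occurs below tends to zero.

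\section{Preliminaries}

Let $\bR^m$ be an orthogonal representation of a compact Lie group $\Gamma$, possibly trivial. Fix $u_0\in\bR^m$ and assume:
\begin{enumerate}
\item[(B1)] $F\in C^\infty(\bR^m,\bR)$ is $\Gamma$-invariant and $\nabla F(u_0)=0$;
\item[(B2)] the orbit $\Gamma(u_0)$ is non-degenerate, that is, the kernel of $A=\nabla^2F(u_0)$ equals $T_{u_0}\Gamma(u_0)$.
\end{enumerate}
We work in $\bH=\{u\in H^2(B^3,\bR^m)\colon \partial u/\partial\nu=0\}$. Since $\bH\subset L^\infty$, no growth condition is needed, and solutions in $\bH$ are smooth. They are the critical points of
\[
\Phi(u,\lambda)=\int_{B^3}\tfrac12|\nabla u|^2-\lambda F(u)\,dx .
\]
This functional is invariant under $\cG=\Gamma\times O(3)$, which acts by $((\gamma,g)u)(x)=\gamma u(g^{-1}x)$. We identify $u_0$ with a constant function.

\subsection{Linear equation}
On $S^2$ we use the height $t=x_3$, the longitude $\varphi$ and the measure $dt\,d\varphi/2\pi$. Let $\cH_l$ be the space of real spherical harmonics of degree $l$, with the $L^2$ norm $\|\cdot\|$, and let $P$ be the orthogonal projection onto it.

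Each eigenvalue $\beta$ of the Neumann Laplacian on $B^3$ has a well-defined \emph{degree} $l$: its eigenspace is $\{R(|x|)Y(x/|x|)\colon Y\in\cH_l\}$ for a single $l$ and a single function $R$. The fact that different degrees never share an eigenvalue is proved in \cite[Section 2]{HP}.

\begin{Definition}
A number $\lambda_0\ne0$ is a simple level of degree $l$ if there is exactly one nonzero eigenvalue $\alpha$ of $A$ for which $\beta=\lambda_0\alpha$ is a Neumann eigenvalue, this $\alpha$ is simple, and $\beta$ has degree $l$.
\end{Definition}

For such a level let $e$ be a unit eigenvector of $A$ belonging to $\alpha$. Put $(\iota Y)(x)=R(|x|)Y(x/|x|)e$, with $R$ scaled so that $\iota\colon\cH_l\to L^2(B^3,\bR^m)$ is an isometry. Then
\[
\ker(-\Delta-\lambda_0A)=T_{u_0}\Gamma(u_0)\oplus\iota\cH_l .
\]

\subsection{Bifurcation with a prescribed isotropy group}

\begin{Definition}\label{def:bif}
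We say that at least $n$ orbits of solutions bifurcate at $\lambda_0$ if, for all $\lambda$ in a punctured one-sided neighbourhood of $\lambda_0$, the system \eqref{eq:main} has at least $n$ nonconstant solutions which lie on different $\cG$-orbits and tend to $u_0$ in $\bH$ as $\lambda\to\lambda_0$. If each of these solutions satisfies $\cG_u=K$, we say that the orbits have isotropy group $K$.
\end{Definition}

The group $\cS=SO(3)\times\{\pm1\}$ acts on $\cH_l$ by rotations and change of sign. At a simple level, $\Gamma_{u_0}$ acts on $e$ by a character $\chi$ with values $\pm1$. Hence $\Gamma_{u_0}\times O(3)$ acts on $\iota\cH_l$ through the homomorphism
\[
\varrho\colon\Gamma_{u_0}\times O(3)\to\cS,\qquad
\varrho(\gamma,g)=\bigl((\det g)g,\ \chi(\gamma)(\det g)^l\bigr).
\]

\begin{Definition}
A finite symmetry type is a finite subgroup $\Sigma\subset\cS$ which does not contain $(\Id,-1)$. Equivalently, $\Sigma=\{(h,\epsilon(h))\colon h\in H\}$, where $H\subset SO(3)$ is a finite group and $\epsilon\colon H\to\{\pm1\}$ is a homomorphism.
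\end{Definition}

If $Y\in\cH_l$ is nonzero, then either $Y$ is axially symmetric or its isotropy group in $\im\varrho$ is a finite symmetry type.

\subsection{Beams}
Put $\kappa=l^{-1/2}$ and define
\[
I\colon\cH_l\to\bR,\qquad I(Y)=\frac12\|Y\|^2-\frac\kappa4\int_{S^2}Y^4 .
\]
Sogge's inequality \cite{So} states that $\|Y\|_{L^4}\le Cl^{1/8}\|Y\|$ on $\cH_l$. Together with H\"older's inequality it gives
\begin{equation}\label{eq:sogge}
\|Pf\|\le Cl^{1/8}\|f\|_{L^{4/3}},\quad
\|P(fY)\|\le Cl^{1/4}\|f\|_{L^2}\|Y\|,\quad
\|\nabla^3I(Y)\|\le C\|Y\| .
\end{equation}

For $0\le n\le l$ let $p_n$ be the associated Legendre function of degree $l$ and order $l-n$, normalised in $L^2(-1,1)$ and positive near $t=1$. The functions $y_\mu=p_{l-|\mu|}(t)e^{i\mu\varphi}$, $|\mu|\le l$, form an orthonormal basis of the complexification of $\cH_l$.

For $\xi\in\bR^3$ let $X_\xi=(\xi\times x)\cdot\nabla$ be the infinitesimal rotation, and let $e_1,e_2,e_3$ be the standard basis. Recall that $X_{e_3}y_\mu=i\mu y_\mu$ and $-\sum_iX_{e_i}^2=l(l+1)$. For $\xi\perp e_3$, the function $X_\xi y_\mu$ is a combination of $y_{\mu\pm1}$, and
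\begin{equation}\label{eq:ladder}
\|X_\xi f\|^2\le(2n+1)\,l\,|\xi|^2\|f\|^2
\quad\text{for } f\in\operatorname{span}\{y_\mu\colon l-|\mu|\le n\}.
\end{equation}

For an integer $0\le j\le\log D$ put $M=l-j$ and
\[
w^j=\sqrt{2q_j}\;p_j(t)\cos M\varphi,\qquad q_j=\frac{2}{3\kappa\int p_j^4\,dt}.
\]
We have $4\cos^3M\varphi=3\cos M\varphi+\cos3M\varphi$ and $3M>l$. Therefore $\kappa P((w^j)^3)=w^j$, so $w^j$ is a critical point of $I$. Moreover $\|w^j\|^2=q_j$ and $I(w^j)=q_j/4$.

An element $w=gw^j$ of the orbit $\cO_j=SO(3)(w^j)$ is called a \emph{beam of type $j$}, with \emph{pole} $\omega=ge_3$ and \emph{mass} $q_j$. Note that $-w\in\cO_j$. The quadratic form $\xi\mapsto\|X_\xi w\|^2$ is invariant under the rotation by $2\pi/M$ about $\omega$, and its trace is $l(l+1)q_j$. Hence
\begin{equation}\label{eq:speed}
\|X_\xi w\|^2=q_j\Bigl(M^2(\xi\cdot\omega)^2+\tfrac12\bigl(l(l+1)-M^2\bigr)|\xi\times\omega|^2\Bigr).
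\end{equation}
In particular $w$ determines $\pm\omega$, and the tangent space $T_w=T_w\cO_j$ has dimension three.

Let $S_{jn}$ be the Hermite integrals of Lemma \ref{lem:hermite}. By Lemma \ref{lem:approx}, $\kappa\int p_j^4=S_{jj}/\sqrt{2\pi}+O^*(l^{-1})$. By Lemma \ref{lem:hermite}, the numbers $S_{jj}\asymp\log(j+2)/\sqrt{j+1}$ are distinct rationals with denominators at most $64^j$. It follows that
\begin{equation}\label{eq:mass}
q_j\asymp\frac{\sqrt{j+1}}{\log(j+2)},\qquad
|q_j-q_{j'}|^{-1}=O^*(1)\quad\text{for } j\ne j'.
\end{equation}
Since $l(l+1)-M^2\ge l$, formulas \eqref{eq:ladder}--\eqref{eq:mass} also give
\begin{equation}\label{eq:curv}
\|X_\xi^2w\|=O^*(1)\,\|X_\xi w\|^2 .
\end{equation}

The Hessian of $I$ at a beam $w$ is $1-K_w$, where $K_wY=3\kappa P(w^2Y)$. By \eqref{eq:sogge}, $K_w=O^*(1)$. Let $E_w$ be the spectral projection of the self-adjoint operator $-iX_\omega$ onto the eigenvalues of modulus at least $l-\sqrt l$.

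\begin{Lemma}\label{lem:nondeg}
For every beam $w$ we have $\ker(1-K_w)=T_w$, and the inverse of $1-K_w$ on $T_w^\perp$ is $O^*(1)$. Moreover, $K_w$ commutes with $E_w$, and $K_w(1-E_w)=O^*(l^{-1/4})$.
\end{Lemma}

\begin{proof}
We may take $w=w^j$. Put $\sigma_n=\int p_j^2p_n^2\,dt$, so that
\[
3\kappa w^2=2\sigma_j^{-1}p_j^2\,(1+\cos2M\varphi).
\]
In the basis $(y_\mu)$ the diagonal entries of $K_w$ are $2\sigma_n/\sigma_j$, where $n=l-|\mu|$. The only other entries join $y_{M+i}$ with $y_{-M+i}$ for $|i|\le j$, and they equal $\sigma_j^{-1}\int p_j^2p_{j-i}p_{j+i}$. Thus $K_w$ splits into blocks of size two, indexed by $|i|\le j$, and blocks of size one, with $n>2j$. In particular it commutes with $E_w$.

\emph{Large $n$.} Use Lemma \ref{lem:noncon} to bound $p_n$ where $t^2\le\frac{n+1}{2(l+1)}$, and Lemma \ref{lem:approx} to bound $p_j$ elsewhere. This gives
\[
\kappa\sigma_n\le3(n+1)^{-1/2}+C^{j+1}e^{-n/8}.
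\]
Also $\kappa\sigma_j\ge c(j+1)^{-1/2}$. So there is an absolute constant $C_0\ge3$ such that
\[
2\sigma_n/\sigma_j\le C\sqrt{(j+1)/(n+1)}\le1/2\qquad\text{for } n\ge C_0(j+1).
\]
This proves the bound on $K_w(1-E_w)$. It also shows that these blocks of $1-K_w$ have bounded inverses.

\emph{Small $n$.} By Lemma \ref{lem:approx}, the remaining diagonal and off-diagonal entries of $K_w-1$ differ by $O^*(l^{-1})$ from
\[
d_n=\frac{2S_{jn}}{S_{jj}}-1\qquad\text{and}\qquad
\tilde d_i=\frac{[j,j,j+i,j-i]}{S_{jj}},
\]
in the notation of Lemma \ref{lem:hermite}. Let $\ord$ be the $2$-adic valuation and put $\eta(n)=\ord(2^nn!)$. The function $\eta$ is strictly increasing. By Lemma \ref{lem:hermite},
\[
\ord(d_n+1)=1+\eta(j)-\eta(n),\qquad
\ord(\tilde d_i^{\,2})=2\eta(j)-\eta(j+i)-\eta(j-i).
\]
The first valuation is positive for $n\le j$ and negative for $n\ge j+2$. Therefore
\[
\ord d_n=0\quad(n\le j),\qquad \ord d_n=1+\eta(j)-\eta(n)\quad(n\ge j+2).
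\]
In particular $d_n\ne0$ whenever $n\ne j+1$. For $2\le i\le j$ we obtain
\[
\ord(\tilde d_i^{\,2})-\ord(d_{j+i}d_{j-i})=\eta(j)-\eta(j-i)-1>0,
\]
so the determinant $d_{j+i}d_{j-i}-\tilde d_i^{\,2}$ is not zero.

After multiplication by $S_{jj}$ and $S_{jj}^2$ respectively, the numbers $d_n$ with $n<C_0(j+1)$ and these determinants are rationals with denominators at most $C^{j+1}$, again by Lemma \ref{lem:hermite}. Those which are nonzero therefore have modulus at least $D^{-C}$. All entries are $O^*(1)$. Consequently every block of $1-K_w$ has an inverse which is $O^*(1)$, with three possible exceptions.

For $j\ge1$ the exceptions are the blocks $i=0,\pm1$. For $j=0$ they are the block $i=0$ and the two blocks of size one with $n=1$. Each exceptional block of size two has a diagonal entry close to $d_j$ or $d_{j-1}$, and hence an eigenvalue of modulus at least $D^{-C}$. So all but at most three eigenvalues of $1-K_w$ have modulus at least $D^{-C}$. The kernel contains the three-dimensional space $T_w$, which finishes the proof.
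\end{proof}

\section{Main Results}

In addition to (B1) and (B2) we assume:
\begin{enumerate}
\item[(B3)] $\lambda_0$ is a simple level of degree $l$;
\item[(B4)] $\nabla^3F(u_0)[e,e,\cdot]=0$ and $F_4:=\nabla^4F(u_0)[e,e,e,e]\ne0$.
\end{enumerate}
For a single equation $-\Delta u=\lambda f(u)$, assumption (B4) says that $f''(u_0)=0\ne f'''(u_0)$.

\subsection{Bifurcation from the critical orbit}
We first pass from \eqref{eq:main} to the function $I$. By a \emph{perturbation of $I$} we mean a $C^2$ function $J$ on the ball $\{\|Y\|\le l\}$ of $\cH_l$ such that $\|J-I\|_{C^2}\le1/l$.

\begin{Lemma}\label{lem:LS}
Assume (B1)--(B4). For every $\lambda$ close to $\lambda_0$ with $(\beta-\lambda\alpha)\lambda F_4>0$ there is an $\im\varrho$-invariant perturbation $J_\lambda$ of $I$ with the following properties. Each critical point $Y\ne0$ of $J_\lambda$ gives a nonconstant solution $u_\lambda(Y)$ of \eqref{eq:main}, and $u_\lambda(Y)\to u_0$ uniformly in $Y$ as $\lambda\to\lambda_0$. Moreover, $(\gamma,g)u_\lambda(Y)=u_\lambda(Y')$ if and only if $\gamma\in\Gamma_{u_0}$ and $\varrho(\gamma,g)Y=Y'$.
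\end{Lemma}

\begin{proof}
Regard $T=T_{u_0}\Gamma(u_0)$ as a space of constant functions. Restrict $\Phi$ to the slice $u_0+T^\perp$, where orthogonality is taken in $L^2$. At a critical point $u$ of the restriction, $-\Delta u-\lambda\nabla F(u)$ is a constant $z\in T$. Multiply by $\xi u$, with $\xi$ in the Lie algebra of $\Gamma$, and integrate. By invariance we get $z\cdot\xi\bar u=0$, where $\bar u$ is the mean of $u$. For $\bar u$ near $u_0$ the vectors $\xi\bar u$ project onto $T$. So $z=0$, and $u$ solves \eqref{eq:main}.

On the slice, the kernel of the linearisation is $\iota\cH_l$. The Lyapunov--Schmidt reduction gives a smooth $(\Gamma_{u_0}\times O(3))$-equivariant map $\psi(Y,\lambda)$, with values orthogonal to $T\oplus\iota\cH_l$. The solutions in the slice near $u_0$ are the functions $u_0+\iota Y+\psi(Y,\lambda)$, where $Y$ is a critical point of
\[
\Psi(Y,\lambda)=\Phi(u_0+\iota Y+\psi(Y,\lambda),\lambda)-\Phi(u_0,\lambda).
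\]
The space $\iota\cH_l$ is invariant under $-\Delta-\lambda A$ for every $\lambda$, so (B4) gives $\psi=O(\|Y\|^3)$. Thus, for some $c_R>0$,
\[
\Psi(Y,\lambda)=\frac{\beta-\lambda\alpha}{2}\|Y\|^2-\frac{\lambda F_4c_R}{24}\int_{S^2}Y^4+O(\|Y\|^5).
\]
Define $\tau>0$ by $\tau^2=6\kappa(\beta-\lambda\alpha)/(\lambda F_4c_R)$, and put
\[
J_\lambda(Y)=\frac{\Psi(\tau Y,\lambda)}{(\beta-\lambda\alpha)\tau^2},\qquad
u_\lambda(Y)=u_0+\tau\iota Y+\psi(\tau Y,\lambda).
\]
Then $J_\lambda\to I$ in $C^2$ on bounded sets as $\lambda\to\lambda_0$.

Finally, suppose that $(\gamma,g)u_\lambda(Y)=u_\lambda(Y')$. Then $\gamma$ maps the mean of $u_\lambda(Y)$ to the mean of $u_\lambda(Y')$. Both means lie in a small normal slice to $\Gamma(u_0)$ at $u_0$, so $\gamma\in\Gamma_{u_0}$ by the slice theorem. Projecting onto $\iota\cH_l$ gives $\varrho(\gamma,g)Y=Y'$. The converse follows from the equivariance of $\psi$.
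\end{proof}

A \emph{configuration} is a tuple $(w_1,\dots,w_k)$ of $k\le D$ beams whose poles satisfy
\[
s_{ab}:=|\omega_a\times\omega_b|>D^{-2}\qquad\text{for } a\ne b .
\]
We call it \emph{separated} if $s_{ab}\ge1/D$ for $a\ne b$. Note that $|\omega\times\omega'|$ is a metric on the projective plane. The configurations with given types $j_1,\dots,j_k$ form an open subset of $\cO_{j_1}\times\dots\times\cO_{j_k}$. We write $K_a$, $E_a$, $T_a$ for the objects attached to $w_a$, and put
\[
W=\sum_aw_a,\qquad U=\sum_{a<b}\frac{q_{j_a}q_{j_b}}{s_{ab}} .
\]

\begin{Lemma}\label{lem:inter}
For every configuration the following estimates hold.
\begin{enumerate}
\item[(i)] $\langle w_a,w_b\rangle=O^*(l^{-3/4})$ for $a\ne b$.
\item[(ii)] $I(W)=\frac14\sum_aq_{j_a}-\frac{3\kappa}{2\pi}U+O^*(l^{-3/4})$.
\item[(iii)] $\nabla I(W)=O^*(l^{-3/8})$ and $\nabla^2I(W)=1-\sum_aK_a+O^*(l^{-1/4})$.
\item[(iv)] $K_aK_b=O^*(l^{-1/4})$ for $a\ne b$.
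\end{enumerate}
\end{Lemma}

\begin{proof}
Write $w_a=\sqrt{q_{j_a}/2}\,(z_a+\bar z_a)$, where $z_a$ is a rotation of $y_{l-j_a}$. Assign the pole $\omega_a$ to $z_a$ and the pole $-\omega_a$ to $\bar z_a$. Let $z$ be any of these functions, with pole $\omega$, and let $|\xi|=1$. By Lemma \ref{lem:approx} and \eqref{eq:ladder},
\begin{equation}\label{eq:gauss}
|z(x)|+l^{-1/2}\bigl|X_\xi z(x)-il(\xi\cdot\omega)z(x)\bigr|=O^*(l^{1/4})\,e^{-l(\omega\cdot x)^2/4}.
\end{equation}
For $a\ne b$ put $t_a=\omega_a\cdot x$ and $t_b=\omega_b\cdot x$. Let $x'$ be the projection of $x$ onto the plane spanned by $\omega_a$ and $\omega_b$. Then $t_a^2+t_b^2\ge\frac12s_{ab}^2|x'|^2$, and so
\begin{equation}\label{eq:cross}
\int_{S^2}e^{-l(t_a^2+t_b^2)/4}=O^*(l^{-1}).
\end{equation}

\emph{Proof of (iii).} By \eqref{eq:gauss} and \eqref{eq:cross}, the norms $\|w_aw_b\|_{L^2}$ and $\|w_aw_bw_{a'}\|_{L^{4/3}}$ are $O^*(1)$ for $a\ne b$ and any $a'$. Now apply \eqref{eq:sogge} to
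\[
\nabla I(W)=-\kappa P\Bigl(W^3-\sum_aw_a^3\Bigr),\qquad \nabla^2I(W)Y=Y-3\kappa P(W^2Y).
\]

\emph{Proof of (i) and (ii).} Consider a product $Q=z^1z^2z^3z^4$ of functions from the list $z_a,\bar z_a$, in which at least two different beams occur. Let $\omega^1,\dots,\omega^4$ be the poles of the factors.

First let $Q=|z_a|^2|z_b|^2=p_{j_a}(t_a)^2p_{j_b}(t_b)^2$. Outside the region $|t_a|,|t_b|\le l^{-1/4}$ this function is $O^*(l)e^{-\sqrt l/4}$. On this region the map $x\mapsto(t_a,t_b)$ is a double covering of the square. Its Jacobian with respect to area is $s_{ab}\sqrt{1-|x'|^2}$, where $|x'|^2=O^*(l^{-1/2})$. Hence
\begin{equation}\label{eq:pair}
\int_{S^2}|z_a|^2|z_b|^2=\frac1{\pi s_{ab}}+O^*(l^{-1/2}).
\end{equation}

We claim that for every other such product
\begin{equation}\label{eq:nonres}
\int_{S^2}Q=O^*(l^{-1/4}).
\end{equation}
The conjugate of some factor, say of $z^1$, does not occur in $Q$. So $|\omega^1+\omega^i|\ge D^{-2}$ for $i=2,3,4$. Put $\Omega=\omega^1+\dots+\omega^4$.

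If $|\Omega|\ge l^{-1/4}$, take $\xi=\Omega/|\Omega|$. Then \eqref{eq:gauss} and \eqref{eq:cross} give
\[
0=\int X_\xi Q=il|\Omega|\int Q+O^*(l^{1/2}),
\]
and \eqref{eq:nonres} follows.

Now let $|\Omega|<l^{-1/4}$. Suppose that some $x\in S^2$ satisfies $|\omega^i\cdot x|<l^{-1/4}$ for all $i$. Identify $x^\perp$ with $\mathbb C$, and choose unit vectors $\zeta_i\in x^\perp$ with $|\zeta_i-\omega^i|\le2l^{-1/4}$. Their sum $\zeta$ satisfies $|\zeta|\le9l^{-1/4}$. For complex numbers of modulus one we have the identity
\[
(\zeta_1+\zeta_2)(\zeta_1+\zeta_3)(\zeta_1+\zeta_4)=\zeta_1^2\,\zeta+\zeta_1\zeta_2\zeta_3\zeta_4\,\bar\zeta .
\]
It gives $D^{-6}/8\le18\,l^{-1/4}$, which is false. So there is no such $x$, and $Q=O^*(l)e^{-\sqrt l/4}$ everywhere. This proves \eqref{eq:nonres}.

Since $\langle w_a,w_b\rangle=\kappa\int w_a^3w_b$, estimate \eqref{eq:nonres} gives (i). Expanding $W^4$ and using \eqref{eq:pair} and \eqref{eq:nonres}, we get
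\[
\int W^4=\sum_a\int w_a^4+\frac6\pi U+O^*(l^{-1/4}).
\]
Together with (i) this gives (ii).

\emph{Proof of (iv).} By Lemma \ref{lem:nondeg} it is enough to show that $E_aE_b=O^*(l^{-1/4})$. Put $L_\xi=-iX_\xi$. For a unit vector $\omega$ let $E(\omega)$ be the spectral projection of $L_\omega$ onto $[l-\sqrt l,l]$. Then $E_a=E(\omega_a)+E(-\omega_a)$.

Let $\omega=\pm\omega_b$ and $\omega'=\pm\omega_a$, and write $\omega'=\omega\cos\theta+\xi\sin\theta$ with a unit vector $\xi\perp\omega$. For $f$ in the range of $E(\omega)$, inequality \eqref{eq:ladder} gives
\[
\|(L_{\omega'}-l\cos\theta)f\|\le3l^{3/4}\|f\| .
\]
On the range of $E(\omega')$ the operator $L_{\omega'}-l\cos\theta$ is at least $l(1-\cos\theta)-\sqrt l\ge lD^{-4}/4$. Hence $\|E(\omega')f\|\le12D^4l^{-1/4}\|f\|$.
\end{proof}

Let a finite group $\Sigma\subset\cS$ act on the indices $1,\dots,k$, preserving the types. We call a configuration \emph{$\Sigma$-symmetric} if $\sigma w_a=w_{\sigma a}$ for all $\sigma\in\Sigma$ and all $a$.

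\begin{Lemma}\label{lem:glue}
Let $J$ be a $\Sigma$-invariant perturbation of $I$. Let $\cX$ be a union of connected components of the set of $\Sigma$-symmetric configurations with given types. Suppose that some element of $\cX$ has $U=U_0$, where
\[
U_0+1<D\min_aq_{j_a}^2 .
\]
Then there are a separated configuration in $\cX$ with $U\le U_0+1$ and a critical point $Y$ of $J$ such that $Y$ is fixed by $\Sigma$ and $Y=W+O^*(l^{-3/8})$.
\end{Lemma}

\begin{proof}
In the first three steps the configuration is arbitrary.

\emph{Step 1: the linear problem.} Let $\Pi_a$ be the orthogonal projection onto $T_a$. Since $\Pi_a=\Pi_aK_a=K_a\Pi_a$, Lemma \ref{lem:inter}(iv) shows that $\Pi_a\Pi_b$ and $K_a\Pi_b$ are $O^*(l^{-1/4})$ for $a\ne b$. Therefore the sum $T=\sum_aT_a$ is direct. For $v=\sum_av_a$ with $v_a\in T_a$ we get, using Lemma \ref{lem:inter}(iii),
\begin{equation}\label{eq:almost}
\sum_a\|v_a\|^2\le2\|v\|^2,\qquad \nabla^2I(W)v=O^*(l^{-1/4})\|v\| .
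\end{equation}

Put $K_a'=K_a-\Pi_a$. By Lemma \ref{lem:nondeg}, $(1-K_a')^{-1}=1+R_a$, where $R_a=K_a'(1-K_a')^{-1}=O^*(1)$. We have
\[
\Bigl(1-\sum_aK_a'\Bigr)\Bigl(1+\sum_bR_b\Bigr)=1-\sum_{a\ne b}K_a'R_b=1+O^*(l^{-1/4}).
\]
So $1-\sum_aK_a'$ has an inverse which is $O^*(1)$. On $T^\perp$ this operator equals $\nabla^2I(W)+O^*(l^{-1/4})$.

Let $\Pi^\perp$ be the projection onto $T^\perp$. By \eqref{eq:almost} and self-adjointness, $(1-\Pi^\perp)\nabla^2I(W)=O^*(l^{-1/4})$. It follows that the operator $\mathcal L=\Pi^\perp\nabla^2I(W)$ on $T^\perp$ is invertible, with $\mathcal L^{-1}=O^*(1)$.

\emph{Step 2: the reduced function.} By Lemma \ref{lem:inter}(iii), $\nabla J(W)=O^*(l^{-3/8})$. By \eqref{eq:sogge}, $\nabla^2J(W+\phi)-\nabla^2I(W)=O^*(l^{-1/4})$ whenever $\|\phi\|\le l^{-1/4}$. Hence
\[
\phi\mapsto\phi-\mathcal L^{-1}\Pi^\perp\nabla J(W+\phi)
\]
is a contraction of the ball of radius $l^{-1/4}$ in $T^\perp$. Its fixed point $\phi$ is the only element of this ball with $\nabla J(W+\phi)\in T$, and $\phi=O^*(l^{-3/8})$. By the implicit function theorem, $\phi$ is a $C^1$ function of the configuration. By Taylor's formula, $\cE:=J(W+\phi)$ equals $I(W)+O^*(l^{-3/4})$. Lemma \ref{lem:inter}(ii) now gives
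\begin{equation}\label{eq:red}
\cE=\frac14\sum_aq_{j_a}-\frac{3\kappa}{2\pi}\bigl(U+O^*(l^{-1/4})\bigr).
\end{equation}

\emph{Step 3: critical points of $\cE$ give critical points of $J$.} At a critical point of $\cE$ write $v=\nabla J(W+\phi)=\sum_av_a$, with $v_a=X_{\xi_a}w_a$. Move each beam along the curve $s\mapsto\exp(sX_{\xi_a})w_a$, so that $\dot W=v$. Along this curve $\phi$ stays orthogonal to $\exp(sX_{\xi_a})v_a$. Hence $\langle\dot\phi,v_a\rangle=-\langle\phi,X_{\xi_a}^2w_a\rangle$. By \eqref{eq:curv} and \eqref{eq:almost},
\[
0=\dot\cE=\|v\|^2+\langle v,\dot\phi\rangle=\bigl(1+O^*(l^{-3/8})\bigr)\|v\|^2 .
\]
Thus $v=0$.

\emph{Step 4: maximisation.} The set $\cX\cap\{U\le U_0+1\}$ consists of separated configurations and is compact. By \eqref{eq:red}, the maximum of $\cE$ on this set is attained where $U<U_0+1$. It is therefore a critical point of $\cE|_{\cX}$.

The $\Sigma$-symmetric configurations form the fixed-point set of an isometric action of $\Sigma$ on the manifold of configurations. By the uniqueness in Step 2, $\phi$ is equivariant and $\cE$ is invariant. By the principle of symmetric criticality \cite{Pa}, the maximum point is a critical point of $\cE$. We take $Y=W+\phi$.
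\end{proof}

We can now prove our first main result.

\begin{Theorem}\label{th:count}
There are absolute constants $c>0$ and $l_0$ with the following property. If (B1)--(B4) hold and $l\ge l_0$, then at least $2^{l^c}$ orbits of solutions of \eqref{eq:main} bifurcate at $\lambda_0$.
\end{Theorem}

\begin{proof}
Let $J=J_\lambda$ be given by Lemma \ref{lem:LS}. Let $\Sigma$ be generated by the image under $\varrho$ of the reflection $x_3\mapsto-x_3$, acting trivially on the indices. A beam of type $0$ which is fixed by this reflection either has pole $\pm e_3$ or equals $\pm w_\theta$, where
\[
w_\theta=c_l\operatorname{Re}\,(x_1\cos\theta+x_2\sin\theta+ix_3)^l,\qquad\|w_\theta\|^2=q_0 .
\]

Put $k=\lfloor D^{1/3}\rfloor$ and fix $\epsilon\in\{\pm1\}^k$. The configurations $(\epsilon_aw_{\theta_a})_{a\le k}$ with $\theta_1<\dots<\theta_k<\theta_1+\pi$ form a component of the set of $\Sigma$-symmetric configurations. Equally spaced angles give $U\le q_0^2k^3/4\le q_0^2D/4$. So Lemma \ref{lem:glue} gives a critical point
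\[
Y_\epsilon=\sum_a\epsilon_aw_{\theta_a}+O^*(l^{-3/8})
\]
of $J$. After a rotation about $e_3$ we may assume that $0=\theta_1<\dots<\theta_k\le\pi-1/D$. All gaps between the angles are at least $1/D$.

We claim that $\|Y_\epsilon-Y_{\epsilon'}\|>\sqrt{q_0}/2$ for $\epsilon\ne\epsilon'$. For isotropic vectors $z,z'\in\mathbb C^3$, the integral $\int(z\cdot x)^l(z'\cdot x)^l$ is a constant multiple of $(z\cdot z')^l$. Hence
\[
\langle w_\theta,w_{\theta'}\rangle=q_0\Bigl(\cos^{2l}\frac{\theta-\theta'}2+(-1)^l\sin^{2l}\frac{\theta-\theta'}2\Bigr).
\]
For $\theta,\theta'\in[0,\pi-1/D]$ the second term in the brackets has modulus at most $e^{-cl/D^2}$. So does the first, unless $|\theta-\theta'|<1/(2D)$.

Suppose that $\|Y_\epsilon-Y_{\epsilon'}\|\le\sqrt{q_0}/2$, and let $\theta_b'$ be the angles of $Y_{\epsilon'}$. Then $\langle Y_{\epsilon'},\epsilon_aw_{\theta_a}\rangle\ge q_0/3$ for each $a$. So there is an index $b(a)$ with $|\theta'_{b(a)}-\theta_a|<1/(2D)$ and $\epsilon'_{b(a)}=\epsilon_a$. The map $a\mapsto b(a)$ is strictly increasing, so it is the identity. Thus $\epsilon=\epsilon'$, which proves the claim.

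For $\|Y\|\le l$, the map $g\mapsto gY$ on $SO(3)$ has Lipschitz constant at most $l^2$. Therefore the $\cS$-orbit of $Y$ is covered by $Cl^6$ sets of diameter at most $\sqrt{q_0}/2$. It follows that the points $Y_\epsilon$ lie on at least $2^k/(Cl^6)\ge2^{l^{\delta/4}}$ different $\cS$-orbits. By Lemma \ref{lem:LS}, the corresponding solutions lie on different $\cG$-orbits.
\end{proof}

\subsection{Symmetry breaking}

Our second main result says that every finite symmetry type occurs, and that it occurs many times.

\begin{Theorem}\label{th:symm}
For every finite symmetry type $\Sigma$ and every $\nu>0$ there is a number $l_0(\Sigma,\nu)$ with the following property. If (B1)--(B4) hold, $l\ge l_0(\Sigma,\nu)$ and $\Sigma\subset\im\varrho$, then at least $l^\nu$ orbits of solutions of \eqref{eq:main} with isotropy group $\varrho^{-1}(\Sigma)$ bifurcate at $\lambda_0$.
\end{Theorem}

The number $l_0$ does not depend on $F$, or on the choice of the eigenvalue of degree $l$. The proof uses two lemmas. The first shows that the types and the poles of the beams can be read off from the solution.

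\begin{Lemma}\label{lem:match}
Let $(w_a)$ and $(w_b')$ be separated configurations whose sums satisfy $W-W'=O^*(l^{-3/8})$. Then there is a bijection $a\leftrightarrow b$ under which corresponding beams have the same type and $|\omega_a\times\omega_b'|\le D^{-2}$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:inter}(i), $\langle W',w_a\rangle=\|w_a\|^2+O^*(l^{-3/8})$. By the same estimate, applied to pairs of beams, those $w_b'$ with $|\omega_a\times\omega_b'|>D^{-2}$ contribute $O^*(l^{-3/4})$ to this scalar product. So some $b$ satisfies $|\omega_a\times\omega_b'|\le D^{-2}$. This $b$ is unique because the configuration is separated, and
\[
\langle w_b',w_a\rangle=\|w_a\|^2+O^*(l^{-3/8}).
\]
Exchanging the two configurations, we see that the correspondence is bijective and that $\|w_a\|^2-\|w_b'\|^2=O^*(l^{-3/8})$. By \eqref{eq:mass} the types agree.
\end{proof}

\begin{Lemma}\label{lem:planar}
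If $\omega_1,\dots,\omega_n$ are pairwise non-parallel unit vectors in a plane, then
\[
\sum_{a<b}|\omega_a\times\omega_b|^{-1}\ge\frac{n^2}{4\pi}\log\frac n2 .
\]
\end{Lemma}

\begin{proof}
Order the lines by their angles $0\le\theta_1<\dots<\theta_n<\pi$. For $1\le i\le n/2$, the $n-i$ numbers $\theta_{a+i}-\theta_a$ have sum at most $i\pi$. So the sum of their reciprocals is at least $(n-i)^2/(i\pi)\ge n^2/(4\pi i)$. Now use $\sin\theta\le\theta$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:symm}]
Write $\Sigma=\{(h,\epsilon(h))\colon h\in H\}$, and let $J=J_\lambda$ be given by Lemma \ref{lem:LS}. Fix an integer $N\ge2$ with $\delta\log N\ge5\nu$, and put $s=\lfloor\frac14\log D\rfloor$. Then $N^s\ge l^\nu$ for large $l$. We use the types $2s\le j<4s$. By \eqref{eq:mass}, their masses satisfy $q_j\asymp q$, where $q=q_{2s}\ge c$.

\emph{Step 1: construction.} Put $r_j=1$ for $2s\le j<3s$. Choose $r_j\in\{1,\dots,N\}$ arbitrarily for $3s\le j<4s$. There are $N^s$ choices. Let $r=\sum_jr_j\le2Ns$. Consider beams $w_1,\dots,w_r$, of which exactly $r_j$ have type $j$, and form the tuple
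\[
\bigl(\epsilon(h)\,hw_i\bigr)_{h\in H,\ i\le r}.
\]
The configurations of this form are exactly the $\Sigma$-symmetric ones, for the action of $H$ on the indices $(h,i)$ by left translation.

The points $x\in S^2$ with $hx=\pm x$ for some $h\in H\setminus\{\Id\}$ lie on finitely many great circles. So there is a spherical cap, depending only on $H$, such that $|x\times hx'|\ge c_H$ for all $x,x'$ in the cap and all $h\in H\setminus\{\Id\}$. Choose the poles $\omega_1,\dots,\omega_r$ independently and uniformly in this cap. Since $|x\times x'|^{-1}$ is integrable on $S^2\times S^2$, the mean value of $U$ is at most $C_Hq^2r^2$.

As $r\le N\log D$, Lemma \ref{lem:glue} applies for large $l$. It gives a separated configuration with
\begin{equation}\label{eq:upper}
U\le C_HN^2q^2s^2
\end{equation}
and a critical point $Y=W+O^*(l^{-3/8})$ of $J$ which is fixed by $\Sigma$. By Lemma \ref{lem:match}, different choices of $(r_j)$ give critical points on different $\cS$-orbits.

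\emph{Step 2: there are no other symmetries.} Let $\hat H=\{g\in SO(3)\colon gY=\pm Y\}$. This group contains $H$. Since $Y\ne0$, the equality $\hat H=H$ will imply that the isotropy group of $Y$ in $\cS$ is $\Sigma$.

Suppose that $\hat H\ne H$. Measure distances in $SO(3)$ by the angle of rotation. Let $3\vartheta_H$ be the smallest angle of a nontrivial element of $H$, with $3\vartheta_H=\pi$ if $H$ is trivial. Then some $g\in\hat H$ is at distance at least $\vartheta_H$ from $H$. Indeed, otherwise $\hat H$ contains a nontrivial rotation by an angle less than $\vartheta_H$. A power of this rotation has its angle in $[\vartheta_H,2\vartheta_H]$, and so is at distance at least $\vartheta_H$ from $H$.

Apply Lemma \ref{lem:match} to our configuration and its image under $(g,\pm1)$, with the sign chosen so that $Y$ is fixed. Let $w_i$ be one of the $s$ beams whose type lies in $[2s,3s)$. The only beams of this type in the configuration are $\epsilon(h)hw_i$, $h\in H$. Therefore
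\[
|g\omega_i\times h_i\omega_i|\le D^{-2}\qquad\text{for some } h_i\in H .
\]
At least $s/|H|$ of these indices $i$ share the same element $h_i=h$. The rotation $g'=h^{-1}g$ has an angle $\vartheta\ge\vartheta_H$ and a unit axis $\xi$. For a unit vector $\omega$ we have
\[
1-\omega\cdot g'\omega=(1-\cos\vartheta)|\omega\times\xi|^2,\qquad
1+\omega\cdot g'\omega\ge(1-\cos\vartheta)(\omega\cdot\xi)^2 .
\]
Multiplying these, we get
\[
|\omega\times g'\omega|\ge(1-\cos\vartheta)\,|\omega\cdot\xi|\,|\omega\times\xi| .
\]
So each of the selected poles is within $C_HD^{-2}$ of $\pm\xi$ or of the plane $\xi^\perp$. Since the configuration is separated, at most one of them is near $\pm\xi$. Replace the others by the nearest unit vectors in $\xi^\perp$. This changes the numbers $|\omega_i\times\omega_{i'}|$ by a factor of at most two. Lemma \ref{lem:planar} now gives
\[
U\ge c_Hq^2s^2\log s .
\]
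Since $s\to\infty$ as $l\to\infty$, this contradicts \eqref{eq:upper} for $l\ge l_0(\Sigma,\nu)$.

We have found $N^s\ge l^\nu$ critical points of $J_\lambda$, on different $\cS$-orbits, each with isotropy group $\Sigma$. Lemma \ref{lem:LS} completes the proof.
\end{proof}

\begin{Remark}\label{rem:arcs}\rm
If $F$ is real analytic near $u_0$, then the solutions in Theorems \ref{th:count} and \ref{th:symm} can be chosen to form continuous branches. Indeed, $J_\lambda(Y)$ is then analytic in $(\tau,Y)$. Having a given isotropy group and lying on different $\cS$-orbits are semialgebraic conditions. So the tuples $(\tau,Y^1,\dots,Y^n)$, with $\tau>0$ and with critical points $Y^i$ having the required properties, form a bounded semianalytic set. This set accumulates at $\tau=0$, and the curve selection lemma \cite{DM} gives an arc in it along which $\tau$ decreases to $0$.
\end{Remark}

\begin{Remark}\rm
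For odd $l$, both theorems remain true if the vector $\nabla^3F(u_0)[e,e,\cdot]$ is only assumed to be small, in terms of $\lambda_0$, $A$ and $F_4$. In this case $\int Y^3=0$, so $\Psi$ still has no cubic term. Its quartic term changes by an expression which is quadratic in this vector. Hence $J_\lambda$ is still a perturbation of $I$.
\end{Remark}

\section{Illustration}

\noindent\textbf{Example 1.} Consider $-\Delta u=\lambda f(u)$ with the Neumann condition, where $f$ is smooth, $f(0)=f''(0)=0$, $f'(0)=1$ and $f'''(0)\ne0$. This includes $f(u)=u\pm u^3$, $\sin u$ and $\sinh u$. Take $\Gamma$ trivial. Every positive Neumann eigenvalue is a simple level.

For odd $l$ the map $\varrho\colon O(3)\to\cS$ is an isomorphism, and the groups $\varrho^{-1}(\Sigma)$ are exactly the finite subgroups of $O(3)$ which do not contain $-\Id$. For even $l$, the groups $\varrho^{-1}(\Sigma)$ with $\Sigma\subset\im\varrho$ are exactly the finite subgroups which contain $-\Id$. Theorems \ref{th:symm} and \ref{th:count} and Remark \ref{rem:arcs} therefore give statements (1) and (2) of the Introduction.

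In particular, consider the global continuum of solutions of the Allen--Cahn equation obtained in \cite{GKS} at an eigenvalue of large odd degree $l$. It contains branches of solutions with no nontrivial symmetry, and their number grows faster than any power of $l$.

\medskip
\noindent\textbf{Example 2.} Let $\Gamma=SO(2)$ rotate the first two coordinates of $\bR^3$, and put
\[
F(u)=-\tfrac18(u_1^2+u_2^2-1)^2+\tfrac12u_3^2-\tfrac14u_3^4+(u_1^2+u_2^2-1)u_3^3 .
\]
The point $u_0=(1,0,0)$ lies on a critical circle, and $A=\operatorname{diag}(-1,0,1)$. Every positive Neumann eigenvalue is a simple level, with $e=(0,0,1)$ and $F_4=-6$, and (B4) holds. At every such level of large odd degree there bifurcate solutions on which $SO(2)\times O(3)$ acts freely.

\medskip
\noindent\textbf{Example 3.} The boundary value problem enters the proofs only through Lemma \ref{lem:LS}. So, for $f$ as in Example 1, the same conclusions hold for the Dirichlet problem on $B^3$, whose eigenspaces are also irreducible \cite[Section 2]{HP}. They hold as well for the equation $-\Delta u=\lambda f(u)$ on the round sphere $S^2$, at the levels $\lambda_0=l(l+1)$.

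\section{Appendix}

Let $h_n(y)=(\sqrt\pi\,2^nn!)^{-1/2}H_n(y)e^{-y^2/2}$ be the Hermite functions. The classical formulas for Gegenbauer and Hermite polynomials used below can be found in \cite{Sz}.

\subsection{Associated Legendre functions}
We extend $p_n$ by zero outside $[-1,1]$.

\begin{Lemma}\label{lem:approx}
If $(n+1)^2\le l$, then for all $y\in\bR$
\[
|h_n(y)|+l\,\bigl|l^{-1/4}p_n(y/\sqrt l)-h_n(y)\bigr|\le C^{n+1}e^{-y^2/4}.
\]
\end{Lemma}

\begin{proof}
Put $a=l-n+\frac12$. The function $p_n$ is a positive multiple of
\[
(1-t^2)^{(l-n)/2}\sum_{0\le i\le n/2}(-1)^i\frac{(a)_{n-i}}{i!\,(n-2i)!}(2t)^{n-2i},
\]
where $(a)_k$ is the rising factorial. The squared norm of this function is
\[
\frac{\sqrt\pi\,\Gamma(a+\frac12)\,(2a)_n}{n!\,(n+a)\,\Gamma(a)}
=\frac{\sqrt\pi\,(2l)^n}{n!\sqrt l}\Bigl(1+O\bigl((n+1)^2/l\bigr)\Bigr).
\]
Also $(a)_{n-i}=l^{n-i}(1+O((n+1)^2/l))$. Hence
\[
l^{-1/4}p_n(y/\sqrt l)=(\sqrt\pi\,2^nn!)^{-1/2}\,\tilde H_n(y)\,(1-y^2/l)_+^{(l-n)/2},
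\]
where each coefficient of $\tilde H_n$ is that of $H_n$ multiplied by $1+O((n+1)^2/l)$.

Let $H_n^+$ be obtained from $H_n$ by taking the moduli of the coefficients. Then $\sum_nH_n^+(|y|)r^n/n!=e^{2|y|r+r^2}$. Taking $r=\sqrt n$ gives
\[
H_n^+(|y|)/\sqrt{n!}\le e^{2|y|\sqrt n+n}\le C^ne^{y^2/16}.
\]
It remains to combine these facts with the elementary bound
\[
\bigl|(1-y^2/l)_+^{(l-n)/2}-e^{-y^2/2}\bigr|\le C(n+1)(1+y^4)\,l^{-1}e^{-3y^2/8}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:noncon}
If $0\le n\le l$ and $t^2\le\frac{n+1}{2(l+1)}$, then $p_n(t)^2\le2\sqrt{\frac{l+1}{n+1}}$.
\end{Lemma}

\begin{proof}
Put $p=p_n$, $\mu=l-n$, $\Lambda=l(l+1)$ and $V=\Lambda-\mu^2$. Then $V/\Lambda\ge(n+1)/(l+1)$. The Legendre equation reads
\[
\bigl((1-t^2)p'\bigr)'+\Bigl(\Lambda-\frac{\mu^2}{1-t^2}\Bigr)p=0 .
\]
For $\mu\ge1$, multiply by $p$, integrate and use the Cauchy--Schwarz inequality. This gives
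\[
\Lambda\ge\mu^2\int\frac{p^2}{1-t^2}\ge\frac{\mu^2}{\int(1-t^2)p^2}.
\]
So $\int t^2p^2\le V/\Lambda$. For $\mu=0$ this bound is trivial.

The even function $G=(1-t^2)^2p'^2+(V-\Lambda t^2)p^2$ satisfies $G'=-2\Lambda tp^2$ and $G(1)=0$. Therefore
\[
G(t)\le G(0)=\Lambda\int_{-1}^1|t|p^2\,dt\le\sqrt{\Lambda V}.
\]
In the stated range of $t$ we have $V-\Lambda t^2\ge V/2$, and so $p^2\le2\sqrt{\Lambda/V}$.
\end{proof}

\subsection{Integrals of Hermite functions}
Put
\[
[a,b,c,d]=\sqrt{2\pi}\int_{\bR}h_ah_bh_ch_d\,dy,\qquad S_{jn}=[j,n,j,n].
\]

\begin{Lemma}\label{lem:hermite}
If $a+b=c+d=N$, then there are an odd integer $Z$ and an integer $Z'$ such that
\[
[a,b,c,d]=\frac{Z}{2^N\sqrt{a!\,b!\,c!\,d!}}=\frac{Z'}{4^N}\binom Na^{-1/2}\binom Nc^{-1/2}.
\]
The numbers $S_{jj}$ are pairwise distinct, and $S_{jj}\asymp\log(j+2)/\sqrt{j+1}$.
\end{Lemma}

\begin{proof}
For $t\in\bR^4$ put $B(t)=(\sum_it_i)^2-2\sum_it_i^2$. We have
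\[
\int e^{-2y^2}\prod_{i=1}^4e^{2yt_i-t_i^2}\,dy=\sqrt{\pi/2}\;e^{B(t)/2}.
\]
Since $\sum_nH_n(y)r^n/n!=e^{2yr-r^2}$, the first formula holds with $Z=\partial_1^a\partial_2^b\partial_3^c\partial_4^d\,e^{B/2}$ evaluated at $0$.

All entries of the symmetric matrix of $B$ are $\pm1$. By Wick's formula, $Z$ is a sum of terms $\pm1$, one for each perfect matching of $2N$ points. There are $(2N-1)!!$ such matchings, so $Z$ is odd. On the other hand, $Z=a!\,b!\,c!\,d!\,Z'/(2^NN!)$, where $Z'$ is the coefficient of $t_1^at_2^bt_3^ct_4^d$ in $B^N$. This gives the second formula.

In particular $\ord S_{jj}=-2\ord(2^jj!)$, so the numbers $S_{jj}$ are distinct. Finally, Mehler's formula
\[
\sum_nh_n(y)^2r^n=\frac{1}{\sqrt{\pi(1-r^2)}}\exp\Bigl(-\frac{1-r}{1+r}\,y^2\Bigr)
\]
gives $\sum_{j,n}S_{jn}r^j\tilde r^n=\bigl((1-r)(1-\tilde r)(1-r\tilde r)\bigr)^{-1/2}$. Hence $S_{jj}=\sum_{i=0}^ja_ia_{j-i}^2$, where $a_i=4^{-i}\binom{2i}{i}\asymp(i+1)^{-1/2}$. The last assertion follows.
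\end{proof}

\end{document}
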